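\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Zero-sum cycles beyond the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite abelian group $G$, let $n(G)$ be the least $n$ such that every labelling of the arcs of the complete digraph on $n$ vertices by elements of $G$ has a directed cycle with sum zero. The study of this parameter goes back to Alon and Krivelevich. It is known that $n(\F_p)=p+1$, but in higher dimensions even the leading term has remained open.

We determine the leading term in dimension two, by proving that
$$n(\F_p^2)=\left(\frac52+o(1)\right)p$$
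as the prime $p$ tends to infinity. In particular, the lower bound $2p$ coming from the Davenport constant is not asymptotically sharp. We also show that, for every $p$, the Davenport bound for $n(\F_p^d)$ falls short by at least a constant times $p\log d$ when $d$ is large.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group. A \emph{$G$-labelling} on a vertex set $V$ assigns an element $c(u,v)\in G$ to each ordered pair of distinct vertices. It is \emph{zero-sum free} if no directed cycle, of any length at least two, has labels adding up to zero. We write $n(G)$ for the least $n$ such that no $G$-labelling on $n$ vertices is zero-sum free.

Alon and Krivelevich \cite{AK} introduced this parameter in order to find cycles of length divisible by $q$ in complete minors. They showed that $n(\Z_q)=O(q\log q)$ and that $n(\F_p)\le 2p-1$. M\'esz\'aros and Steiner \cite{MS} then proved that $n(G)\le 8|G|$ and $n(\F_p)\le 3p/2$, and the general bound was lowered to $2|G|-1$ independently in \cite{BBK} and \cite{AACGMM}. Finally, Campbell, Gollin, Hendrey and Steiner \cite{CGHS} obtained $n(G)\le |G|+1$ for all groups of odd order. This is optimal for cyclic groups, and in particular
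\begin{equation}\label{rankone}
n(\F_p)=p+1 .
\end{equation}

For vector spaces, the order of the group is far from the truth. Letzter and Morrison \cite{LM} proved that $n(\F_p^d)=O(pd\log^2 d)$, and raised the problem of closing the gap to the lower bound $(p-1)d$. Christoph, Knierim, Martinsson and Steiner \cite{CKMS} improved the upper bound to $O(pd\log d)$ in general, and to $5d$ when $p=2$. These results give the order of magnitude in fixed dimension, but they leave the leading constant open for every $d\ge2$.

There is a natural candidate for this constant. Recall that the Davenport constant $D=D(G)$ is the least length that forces a sequence in $G$ to have a nonempty subsequence with sum zero. Take a sequence $g_1,\ldots,g_{D-1}$ with no such subsequence. On the vertex set $\{0,\ldots,D-1\}$, label $(i,j)$ by $g_j$ if $i<j$ and by $0$ otherwise. Every cycle sum is a nonempty subsum, so
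\begin{equation}\label{dav}
n(G)\ge D(G)+1 .
\end{equation}
By \eqref{rankone}, equality holds for $\F_p$. Since $D(\F_p^d)=d(p-1)+1$ by a theorem of Olson \cite{Ols}, one might expect $n(\F_p^2)$ to be close to $2p$. Our main result determines $n(\F_p^2)$ asymptotically, and the answer is different.

\begin{theorem}\label{main}
For every $\varepsilon>0$ and all sufficiently large primes $p$,
$$\frac{5p-1}{2}\le n(\F_p^2)\le\left(\frac52+\varepsilon\right)p .$$
\end{theorem}

The loss in \eqref{dav} also grows with the dimension, even in characteristic two.

\begin{theorem}\label{high}
For all integers $m\ge2$ and $d\ge1$,
$$n(\Z_m^d)\ge (m-1)d+\left\lfloor\frac{m+2}{4}\right\rfloor\lfloor\log_4 d\rfloor+1 .$$
\end{theorem}

We do not determine the leading constant for $d\ge3$. Section 2 contains the terminology and the auxiliary results. Theorem \ref{main} is proved in Section 3, and Theorem \ref{high} in Section 4.

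Let us first explain where the constant $5/2$ comes from. Inserting a vertex into an arc changes the sum of a cycle by the value of a triangle. If these values are too spread out, then $o(p)$ triangles already generate all of $\F_p^2$. If they are not, we find a line $\ell$ through the origin such that about $p$ vertices, and sometimes far fewer, suffice to correct any error lying in $\ell$. We then project to $\F_p^2/\ell$, where the labels turn out to be bounded integers. What remains is to find a cycle whose projected sum is a multiple of $p$, while leaving enough vertices free to lift it to a zero-sum cycle.

The difficult case is the one in which the projected labels are essentially nonnegative, so that the cycle has to collect a total of $p$. Here \eqref{rankone} shows that the digraph of positive arcs has independence number at most $p+O(1)$. The Gallai--Milgram theorem then gives $p$ positive arcs on about $3p/2$ vertices. Together with the $p$ vertices reserved for $\ell$, this makes $5p/2$. The construction in Section 3 shows that both costs can be forced at once.

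\section{Preliminaries}

For a directed path or cycle $P$, we write $c(P)$ for the sum of its labels. All paths are directed and have no repeated vertices. To \emph{shift} a labelling is to replace $c(u,v)$ by $c(u,v)+\varphi(u)-\varphi(v)$ for some function $\varphi$ on the vertices. This does not change the sum of any cycle.

A \emph{gadget} is an ordered triple $(u,v,w)$ of distinct vertices, and its \emph{value} is
$$c(u,v)+c(v,w)-c(u,w).$$
Values are invariant under shifts. We denote by $T(U)$ the set of values of the gadgets contained in $U$. If we shift so that all arcs leaving a vertex $o\in U$ have label zero, then $c(u,v)$ becomes the value of $(o,u,v)$. All labels inside $U\setminus\{o\}$ then belong to $T(U)$. We call this \emph{normalizing at $o$}. Shifts and gadgets are standard in this problem; see \cite{MS,LM}.

A \emph{route} $R$ is a nonempty family of paths with a common first vertex and a different common last vertex. Its vertices are those of its paths, and $\Sigma(R)$ is the set of their sums. Vertex-disjoint routes $R_1,\ldots,R_s$ can be \emph{chained}, by joining the last vertex of each to the first vertex of the next. The result is a route whose set of sums is a translate of $\Sigma(R_1)+\cdots+\Sigma(R_s)$. We chain single paths in the same way. One more arc closes a route into a family of cycles. Hence, in a zero-sum free $G$-labelling,
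\begin{equation}\label{nocover}
\Sigma(R_1)+\cdots+\Sigma(R_s)\ne G\quad\text{for all vertex-disjoint routes }R_1,\ldots,R_s .
\end{equation}

Two kinds of routes will be used repeatedly. A \emph{switch} is a route with two paths and at most six vertices, and its value is the second sum minus the first. Thus a gadget $(u,v,w)$ is a switch, with paths $uw$ and $uvw$. A \emph{block} with value $a\ne0$ is a linearly ordered set of vertices in which every gadget $(u,v,w)$ with $u<v<w$ has value $a$. Subsets of blocks are blocks. By induction on $t\ge2$, an increasing path in a block satisfies
\begin{equation}\label{block}
c(v_1v_2\ldots v_t)=c(v_1,v_t)+(t-2)a .
\end{equation}
So a block with $t\ge2$ vertices carries a route whose sums are a translate of the subset sums of $t-2$ copies of $a$.

\medskip\noindent\textbf{Standing assumption.} For the rest of this section we fix $0<\varepsilon<1/4$ and put $\beta=\varepsilon/20$. We suppose that, for infinitely many primes $p$, there is a zero-sum free $\F_p^2$-labelling $c$ on a set $V$ with
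$$|V|=\lceil(5/2+\varepsilon)p\rceil\le 3p .$$
All objects depend on $p$, and we pass to subsequences of these primes whenever it is convenient. The words \emph{bounded} and \emph{fixed}, as well as the asymptotic notation, refer to $p\to\infty$ along the current subsequence.

\subsection{Covering with few switches}

A nonempty set $A\subset\F_p^j$ is \emph{$(K,\delta)$-thick} if, for every nonzero linear form $\xi$, at least $\delta|A|$ of its elements satisfy $\xi(a)\notin[-K,K]$. Here the interval is reduced modulo $p$. We need the following expansion inequality of Alon and Dubiner \cite{AD}, in the form given by Pohoata and Zakharov \cite[Lemma 4]{PZ}; see also \cite{Zak}.

\begin{lemma}\label{AD}
There is an absolute constant $c_0$ with the following property. If $A\subset\F_p^j$ is $(K,\delta)$-thick with $\delta>0$, and $Y\subset\F_p^j$ is nonempty with $|Y|\le p^j/2$, then some $a\in A$ satisfies
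$$|(Y+a)\setminus Y|\ge\max\left\{\frac{|Y|^{(j-1)/j}}{2j},\ \frac{K\delta}{c_0p}|Y|\right\}.$$
\end{lemma}

Iterating this inequality, as in \cite{AD,PZ}, gives the next statement.

\begin{lemma}\label{cheap}
Let $H$ be a subspace of $\F_p^2$, and let $f:H\to\F_p^j$ be a linear surjection, where $j\in\{1,2\}$. Let $U\subset V$, let $\delta>0$ be fixed, and let $K\to\infty$. Suppose that, whenever $|Z|\le\delta p$, the set $U\setminus Z$ contains switches with values in $H$ whose images under $f$ form a $(K,\delta)$-thick set. Then $U$ contains $o(p)$ vertex-disjoint switches with values in $H$ such that the subset sums of their images cover $\F_p^j$.
\end{lemma}

\begin{proof}
We choose switches one at a time, each avoiding the previous ones. Let $Y$ be the set of subset sums of the images chosen so far, starting with $Y=\{0\}$. As long as $|Y|\le p^j/2$, we take the next switch from Lemma \ref{AD}.

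By the first bound in that lemma, each step increases $|Y|^{1/j}$ by at least $1/10$. Thus $O(p/\sqrt K)$ steps bring $|Y|$ up to $(p/\sqrt K)^j$. By the second bound, a further $O(p\log K/K)$ steps bring it above $p^j/2$. This uses $o(p)$ vertices, so the hypothesis remains applicable throughout. Repeating the procedure on unused vertices gives a second set $Y'$ with $|Y'|>p^j/2$. Then $Y+Y'=\F_p^j$ by the pigeonhole principle.
\end{proof}

\subsection{Finding a line}

Let $\ell$ be a line through the origin. An \emph{$\ell$-absorber} is a route $X$ such that $\Sigma(X)$ is a coset of $\ell$ and at least one path of $X$ has $o(p)$ vertices. The route itself may have many more vertices.

We will use the Cauchy--Davenport theorem in the form that the subset sums of any $p-1$ nonzero elements cover $\F_p$. We also need its analogue in the plane, due to Peng \cite{Peng}.

\begin{lemma}\label{peng}
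Let $S$ be a sequence of at least $2p-1$ nonzero vectors in $\F_p^2$, with at most $p-1$ terms on each line through the origin. Then the subset sums of $S$ cover $\F_p^2$.
\end{lemma}

\begin{proposition}\label{line}
There are a set $U\subset V$ with $|U|\ge(5/2+10\beta)p$ and a nonzero linear form $y:\F_p^2\to\F_p$, with kernel $\ell$, such that $|y(T(U))|$ is bounded and one of the following holds.
\begin{enumerate}
\item[(A)] For every set $Z$ with $|Z|=o(p)$, the set $U\setminus Z$ contains an $\ell$-absorber with $o(p)$ vertices.
\item[(B)] The set $U$ is a disjoint union of $o(p)$ blocks. The blocks whose values lie outside $\ell$ have at most $p+o(p)$ vertices in total.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=\varepsilon/5$. For $U\subset V$, let $g(U)$ be the largest size of a subset of $T(U)$ with no three points on an affine line. Let $g$ be the minimum of $g(U)$ over all $U$ with $|V\setminus U|\le\delta p$.

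Suppose that $g\to\infty$. A set of $g$ points with no three collinear has at most $2(2K+1)$ points satisfying $\xi(a)\in[-K,K]$, so it is $(\lfloor g/10\rfloor,1/2)$-thick. Lemma \ref{cheap}, with $f$ the identity, then contradicts \eqref{nocover}.

We may therefore assume that $g$ is bounded, and we choose $U$ attaining it. Take a maximal subset of $T(U)$ with no three points collinear. Every other point of $T(U)$ lies on a line through two of its points. So $T(U)$ is covered by a fixed number $s$ of affine lines.

Call one of these lines $\Lambda$ \emph{poor} if $|\Lambda\cap T(U)|$ is bounded, and \emph{rich} if
$$\min_{|Z|\le\delta p/s}|\Lambda\cap T(U\setminus Z)|\longrightarrow\infty .$$
If some line is neither, then we can pass to a subsequence and delete at most $\delta p/s$ vertices from $U$ to make it poor. Poor lines stay poor under further deletions. After at most $s$ such steps, every line is rich or poor, and $|V\setminus U|\le2\delta p$.

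\smallskip\noindent\emph{Case 1: some line $\Lambda$ is rich.} Let $\ell$ be its direction. Take two vertex-disjoint gadgets with values $a,a'\in\Lambda$, chain them, and keep the two paths that use exactly one of the middle vertices. This is a switch with value $a-a'\in\ell$.

After any $\delta p/(2s)$ vertices have been deleted, we can fix the second gadget and still vary $a$ over $h$ distinct values, where $h\to\infty$. Any $h\ge10$ distinct elements of $\F_p$ form an $(\lfloor h/5\rfloor,1/2)$-thick set. We may thus apply Lemma \ref{cheap} in $U\setminus Z$, for any $Z$ of size $o(p)$, with $H=\ell$ and $f:\ell\to\F_p$ an isomorphism. Chaining the resulting switches gives (A).

If two rich lines had different directions, we would obtain two vertex-disjoint absorbers contradicting \eqref{nocover}. So every rich line is parallel to $\ell$. Hence $|y(T(U))|$ is bounded when $\ker y=\ell$.

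\smallskip\noindent\emph{Case 2: all the lines are poor.} Now $|T(U)|$ is bounded. Normalize at a vertex and delete it, so that only boundedly many labels occur. Order the vertices, and colour each pair $u<v$ by $(c(u,v),c(v,u))$. In a monochromatic set of colour $(a,b)$, we have $a+b\ne0$, since no $2$-cycle has sum zero. Reversing the order if necessary, we get a block.

By Ramsey's theorem, for each fixed $L$, all but boundedly many vertices can be partitioned into blocks of size $L$. Let $L\to\infty$ sufficiently slowly, and delete the $o(p)$ uncovered vertices. Then $U$ is a disjoint union of $o(p)$ blocks.

Form a sequence $S$ by taking $L-2$ copies of the value of each block. Its length is $|U|-o(p)\ge2p-1$. By \eqref{nocover} and \eqref{block}, its subset sums do not cover $\F_p^2$. Lemma \ref{peng} therefore gives a line $\ell$ through the origin containing at least $p$ terms. At most $p-2$ terms lie outside $\ell$, since otherwise the Cauchy--Davenport theorem, applied in $\ell$ and in $\F_p^2/\ell$, would show that the subset sums cover $\F_p^2$. This proves (B), for any $y$ with kernel $\ell$.

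In both cases $|V\setminus U|\le 2\delta p+o(p)\le\varepsilon p/2$, as required.
\end{proof}

From now on, $U$, $y$ and $\ell$ are as in Proposition \ref{line}. In case (B), let $U_0$ be the union of the blocks with values in $\ell$. Note that $|U_0|\ge3p/2$.

\begin{lemma}\label{absorb}
In case {\rm(B)}, every subset of $U_0$ with at least $(1+\beta)p$ vertices contains an $\ell$-absorber.
\end{lemma}

\begin{proof}
The subset is a disjoint union of $o(p)$ blocks with values in $\ell$. Chain the routes carried by those having at least two vertices. By \eqref{block}, the sums obtained are a translate of the subset sums of at least $(1+\beta)p-o(p)$ nonzero elements of $\ell$. They therefore form a coset of $\ell$. The path that visits only the first and last vertex of each block has $o(p)$ vertices.
\end{proof}

\subsection{From residues to integers}

The next lemma replaces the projected labels by integers of bounded size.

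\begin{lemma}\label{integer}
After multiplying $y$ by a nonzero scalar and shifting $c$, we can find a set $U'\subset U$ with $|U\setminus U'|=o(p)$, a fixed integer $K\ge1$, and a $\Z$-labelling $\eta$ on $U'$ with the following properties.
\begin{enumerate}
\item[(i)] Every arc inside $U'$ satisfies $|\eta(u,v)|\le K$ and $\eta(u,v)\equiv y(c(u,v))\pmod p$.
\item[(ii)] If $|Z|=o(p)$, then $U'\setminus Z$ contains a route with boundedly many vertices whose $\eta$-sums include $3K$ consecutive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the boundedly many elements $a\in y(T(U))$, consider a largest family of vertex-disjoint gadgets in $U$ whose values have image $a$. Passing to a subsequence, we may assume that each family has either $o(p)$ or at least $\delta p$ members, for some fixed $\delta>0$. Let $A$ be the set of elements $a$ of the second kind. Delete the vertices of all families of the first kind, and call the remaining set $U''$. Then $y(T(U''))\subset A$.

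Normalize at a vertex of $U''$ and delete it, obtaining $U'$. All labels inside $U'$ now have their image in $A$. In particular $A\ne\{0\}$, since otherwise these labels would lie in $\ell\cong\F_p$, and \eqref{rankone} would give $|U'|\le p$.

Write $\|a\|$ for the least absolute value of an integer representing $a\in\F_p$, and set
$$K=\min_{\xi\in\F_p\setminus\{0\}}\ \max_{a\in A}\|\xi a\| .$$
Suppose that $K\to\infty$. The set $A$ is $(K-1,1/|A|)$-thick, and each of its elements is still attained after fewer than $\delta p$ vertices are deleted. Lemma \ref{cheap}, with $f=y$, gives a route $R$ with $o(p)$ vertices and $y(\Sigma(R))=\F_p$. By (A), or by Lemma \ref{absorb} in case (B), there is an $\ell$-absorber $X$ disjoint from $R$. Then $\Sigma(R)+\Sigma(X)=\F_p^2$, contrary to \eqref{nocover}.

So we may assume that $K$ is fixed. Rescale $y$ by a minimizing $\xi$, and identify $A$ with a set of integers in $[-K,K]$. This defines $\eta$ and proves (i). We may assume that this set of integers does not depend on $p$. Its greatest common divisor is $1$, by the minimality of $K$.

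The $\eta$-value of a gadget lies in $[-3K,3K]$, so for large $p$ it is determined by its residue. Hence, for any fixed $b$, we can find in $U'\setminus Z$ a vertex-disjoint family containing $b$ gadgets of $\eta$-value $a$ for each $a\in A$. Chaining them gives a translate of
$$\Big\{\sum_{a\in A}b_aa:\ b_a\in\{0,1,\ldots,b\}\Big\}.$$
By B\'ezout's identity, this set contains $3K$ consecutive integers when $b$ is large enough. This proves (ii).
\end{proof}

\subsection{Solving the projected problem}

Say that a route $R$ in $U'$ is \emph{flexible} if, for some fixed $\gamma>0$, the set $y(\Sigma(R))$ contains the residues of all integers in $[-\gamma p,\gamma p]$. The main step of the proof is to construct such a route economically. For this we use the Gallai--Milgram theorem \cite{GM}. An \emph{independent set} in a digraph is a set of vertices spanning no arc.

\begin{lemma}\label{GM}
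If every independent set in a digraph has at most $\alpha$ vertices, then its vertex set can be partitioned into at most $\alpha$ directed paths.
\end{lemma}

\begin{proposition}\label{flex}
Let $W\subset U'$ satisfy $|U'\setminus W|=o(p)$, and let $W=W_0\cup W_1$ be a partition. Suppose that $|W_1|\le p+o(p)$, and that $W_1$ is a disjoint union of $o(p)$ blocks with values outside $\ell$. Then $W$ contains a flexible route that misses at least $(1+\beta)p$ vertices of $W_0$.
\end{proposition}

\begin{proof}
The hypotheses are unaffected by deleting $o(p)$ vertices from $W$. We will do this several times without changing notation. Throughout, $|W|\ge(5/2+9\beta)p$, and hence $|W_0|\ge3p/2$.

We first set aside a route $J$ from Lemma \ref{integer}(ii) and one further vertex $z$, and remove them from $W$. Given a path $P=v_1\ldots v_t$ in $W$, let $R(P)$ be the route whose paths go through $J$, then along an initial segment $v_1\ldots v_i$, and then to $z$. The quantity $\eta(v_1\ldots v_iz)$ changes by at most $3K$ when $i$ increases by one. By the choice of $J$, there is consequently a fixed $C$ with the following property:
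\begin{equation}\label{sweep}
\begin{gathered}
\text{if two initial segments of $P$ have $\eta$-sums $E$ and $E'$, then}\\
\text{every integer in $[E+C,E'-C]$ is the $\eta$-sum of a path of $R(P)$.}
\end{gathered}
\end{equation}

Put $\theta=\beta/(4K)$ and $L=\lceil9K/\theta\rceil+3$. Note that $L\ge10K$. Call a path with at most $L$ vertices \emph{falling} if its $\eta$-sum is at most $-2K$, and \emph{rising} if its $\eta$-sum is at least $2K$.

Suppose first that, for some fixed $\delta>0$, the set $W$ contains $\delta p$ vertex-disjoint falling paths, and also $\delta p$ vertex-disjoint rising paths. Let
$$s=\left\lfloor\frac{\min\{\delta,\beta\}\,p}{10L}\right\rfloor .$$
Chain $s$ of the falling paths. The resulting sum is at most $-Ks$, so some initial segment has its sum in $[-Ks-K,-Ks]$. This segment meets at most $\delta p/10$ of the rising paths. Extend it by $3s$ of the others, each of which contributes at least $K$ together with the arc leading to it. We obtain a path $P$ with at most $\beta p$ vertices and $\eta(P)\ge Ks$. By \eqref{sweep}, the route $R(P)$ is flexible, and it misses more than $(1+\beta)p$ vertices of $W_0$.

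In the remaining case we pass to a subsequence, and replace $(y,\eta)$ by $(-y,-\eta)$ if necessary, so that a largest family of vertex-disjoint falling paths has $o(p)$ members. After deleting their vertices, we may assume that
\begin{equation}\label{nofall}
W\text{ contains no falling path.}
\end{equation}
This allows us to make almost all the labels nonnegative.

\begin{claim}\label{potential}
After boundedly many vertices are deleted, there is an integer-valued function $\pi:W\to(-2K,K]$ such that, for the labelling
$$\eta^*(u,v)=\eta(u,v)+\pi(u)-\pi(v),$$
each vertex is the tail of at most $\theta p$ arcs with negative label.
\end{claim}

\begin{proof}
Fix $o\in W$. For a set $S\subset W$ containing $o$ and a vertex $v\in W\setminus S$, let $\pi_S(v)$ be the least $\eta$-sum of a path from $o$ to $v$ whose other vertices lie in $S$. By \eqref{nofall}, we have $-2K<\pi_S(v)\le K$ as long as $|S|<L$.

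Start with $S=\{o\}$. If some $u\notin S$ satisfies
$$\pi_S(u)+\eta(u,v)<\pi_S(v)$$
for more than $\theta p$ vertices $v\notin S\cup\{u\}$, add $u$ to $S$. This decreases $\pi_S(v)$ for all these $v$, and increases it for no vertex. While $|S|<L$, the value at each vertex can decrease at most $3K$ times, so there are at most $9Kp$ decreases altogether. By the choice of $L$, the process therefore stops within $9K/\theta$ steps. Delete the final set $S$ and take $\pi=\pi_S$.
\end{proof}

Note that $|\eta^*|\le4K$, and that the $\eta$-sum and the $\eta^*$-sum of any path differ by less than $3K$. Let $\Gamma$ be the digraph on $W_0$ formed by the arcs with $\eta^*\ge1$.

\begin{claim}\label{indep}
Every independent set in $\Gamma$ has at most $p+10K$ vertices.
\end{claim}

\begin{proof}
All arcs inside an independent set $I$ have $\eta^*\le0$. If $5K$ vertex-disjoint arcs among them had $\eta^*<0$, then chaining these arcs would give a path with $10K\le L$ vertices and $\eta^*$-sum at most $-5K$. This path would be falling, contrary to \eqref{nofall}.

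So, after removing at most $10K$ vertices from $I$, we have $\eta^*=0$ on all remaining arcs. Shift $c$ by a function $\varphi$ with $y(\varphi(v))\equiv\pi(v)\pmod p$. The labels of the remaining arcs then lie in $\ell\cong\F_p$. By \eqref{rankone}, at most $p$ vertices remain.
\end{proof}

Put
$$m=|W_1|,\qquad r=\lceil(1+3\beta)p\rceil-m,\qquad j=\lceil(1/2+2\beta)p\rceil .$$
Then $r>0$ and $|W_0|\ge(5/2+9\beta)p-m$.

\begin{claim}\label{forest}
There are at most $j$ vertex-disjoint paths in $\Gamma$ with exactly $r$ arcs in total.
\end{claim}

\begin{proof}
By Lemma \ref{GM} and Claim \ref{indep}, we can partition $W_0$ into $q\le p+10K$ paths of $\Gamma$. Together they have $|W_0|-q$ arcs. Since paths can be shortened, it suffices to find at most $j$ of them with at least $r$ arcs.

If $q\le j$, we take all of them, since $|W_0|-j\ge r$. If $q>j$, we take the $j$ longest. Should each of these have at least two arcs, their total is at least $2j\ge r$. Otherwise, each of the other $q-j$ paths has at most one arc, and the total is at least
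$$|W_0|-q-(q-j)\ge(1+11\beta)p-20K-m\ge r .$$
\end{proof}

The paths in Claim \ref{forest} have at most $r+j$ vertices, so the number of vertices of $W_0$ that they miss is at least
\begin{equation}\label{spare}
|W_0|-r-j\ge(1+4\beta)p-2 .
\end{equation}
We chain them in a greedy order. As long as more than $\theta p$ paths remain, Claim \ref{potential} lets us choose the next one so that the joining arc has $\eta^*\ge0$. Each of the other joining arcs has $\eta^*\ge-4K$. Since $4K\theta=\beta$, we obtain a path $P_0$ with
$$\eta(P_0)\ge r-\beta p-3K .$$

Next, consider a block in $W_1$ with $t\ge L$ vertices. Its increasing gadgets all have the same $\eta$-value $a$, because these values are bounded and congruent modulo $p$. Moreover, $a\ne0$, since the value of the block lies outside $\ell$. If $a<0$, then \eqref{block}, applied to $\eta$, shows that an increasing path on $L$ vertices has sum at most $K-(L-2)\le-2K$. This contradicts \eqref{nofall}. Hence $a\ge1$, and the increasing path through the whole block has sum at least $t-2-K$.

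There are only $o(p)$ blocks, and those with fewer than $L$ vertices have $o(p)$ vertices in total. Appending the paths just described to $P_0$ therefore gives a path $P$ with
$$\eta(P)\ge r-\beta p+m-o(p)\ge(1+2\beta)p-o(p).$$
The initial segment of $P$ with one vertex has sum zero. By \eqref{sweep}, the $\eta$-sums of $R(P)$ include every integer in $[(1-\beta)p,(1+\beta)p]$. Thus $R(P)$ is flexible, and by \eqref{spare} it misses at least $(1+\beta)p$ vertices of $W_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the upper bound. If it fails for some $\varepsilon$, then the standing assumption of Section 2 holds, after decreasing $\varepsilon$ if necessary. Take $U,y,\ell$ from Proposition \ref{line}, and $U',K,\eta$ from Lemma \ref{integer}. We claim that $U'$ contains a flexible route $R$ and an $\ell$-absorber $X$ that are vertex-disjoint.

In case (A), first choose $X$ inside $U'$ with $o(p)$ vertices. Then apply Proposition \ref{flex} to the remaining vertices of $U'$, with $W_1=\emptyset$. In case (B), apply Proposition \ref{flex} with $W_0=U'\cap U_0$ and $W_1=U'\setminus U_0$. The route $R$ misses at least $(1+\beta)p$ vertices of $W_0$, and Lemma \ref{absorb} provides $X$ among them.

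Let $e_1$ be the arc from the last vertex of $R$ to the first vertex of $X$, and let $e_2$ be the arc from the last vertex of $X$ to the first vertex of $R$. Choose a path $Q_0$ of $X$ with $o(p)$ vertices. The integer
$$E=\eta(e_1)+\eta(Q_0)+\eta(e_2)$$
satisfies $|E|=o(p)$. Since $R$ is flexible, it has a path $P$ with $y(c(P))\equiv-E\pmod p$. The cycle formed by $P,e_1,Q_0,e_2$ then has its sum $w$ in $\ell$. As $\Sigma(X)$ is a coset of $\ell$, there is a path $Q$ of $X$ with $c(Q)=c(Q_0)-w$. The cycle formed by $P,e_1,Q,e_2$ has sum zero. This contradiction proves the upper bound.

\medskip

The lower bound holds for every modulus.

\begin{proposition}\label{lower}
For every integer $m\ge2$, we have $n(\Z_m^2)\ge\lfloor(5m-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Take disjoint sets $A,B,C$ with
$$|A|=m,\qquad |B|=m-1,\qquad |C|=\lfloor(m-1)/2\rfloor ,$$
and order $A$ linearly. We define integer labels $(x,y)$, to be reduced modulo $m$. Put $y=1$ on the arcs from $A$ to $B$, from $A$ to $C$, and from $C$ to $B$. Put $y=0$ on all other arcs. Let
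$$x(u,v)=\begin{cases}
1&\text{if }u\in C,\\
1&\text{if }u,v\in A\text{ and }u<v,\\
-1&\text{if }u,v\in B,\\
0&\text{otherwise.}
\end{cases}$$
A cycle $Q$ contained in one of the three parts has $1\le|x(Q)|\le m-1$, so its sum is nonzero.

Suppose that $Q$ meets at least two parts and has sum zero modulo $m$. Then $y(Q)\ge1$, so $y(Q)\ge m$. Let $k$ be the number of vertices of $Q$ in $C$. At most $k$ arcs of $Q$ go from $C$ to $B$, so at least $m-k$ arcs of $Q$ leave $A$. Similarly, at most $k$ go from $A$ to $C$, so at least $m-k$ enter $B$. Consequently, $Q$ has at most $k$ arcs inside $A$ and at most $k-1$ arcs inside $B$. It follows that
$$1=k-(k-1)\le x(Q)\le2k\le m-1,$$
a contradiction. The labelling is thus zero-sum free, and it has $\lfloor(5m-1)/2\rfloor-1$ vertices.
\end{proof}

Taking $m=p$ completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{high}}

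Put $g=\lfloor(m+2)/4\rfloor$, so that $g<m$. We construct nested sets $V_0\subset V_1\subset\cdots$ with
\begin{equation}\label{size}
|V_j|=(m-1)2^j+g\lfloor j/2\rfloor ,
\end{equation}
together with a labelling on $V_j$ by nonnegative integer vectors of length $2^j$ that is zero-sum free modulo $m$. To start, $V_0$ has $m-1$ vertices and all its arcs are labelled $1$.

Let $j\ge1$ and $k=2^{j-1}$. We obtain $V_j$ from $V_{j-1}$ by adding two disjoint sets $A$ and $C_j$. The set $A$ consists of $k$ classes $A_1,\ldots,A_k$, each of size $m-1$. The set $C_j$ has $g$ vertices if $j$ is even, and is empty if $j$ is odd. Writing $e_1,\ldots,e_{2k}$ for the standard basis, we label an arc $(u,v)$ as follows.
\begin{itemize}
\item If $u,v\in V_{j-1}$, it keeps its old label, padded with $k$ zeros.
\item If $u\in V_{j-1}$ and $v\notin V_{j-1}$, its label is $0$.
\item If $u\in A_i$, its label is $e_i$ when $v\in A$, and $e_{k+i}$ when $v\notin A$.
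\item If $u\in C_j$, its label is $e_1+\cdots+e_{2k}$.
\end{itemize}

Suppose that a cycle $Q$ in $V_j$ has sum zero modulo $m$. Let $t\le g$ be the number of its vertices in $C_j$, and let $a_i\le m-1$ be the number of its arcs going from $A_i$ to the complement of $A$. Coordinate $k+i$ shows that $t+a_i\equiv0\pmod m$.

If $t=0$, then every $a_i$ is zero, so $Q$ lies inside $V_{j-1}$ or inside $A$. The first possibility is excluded by induction. In the second, the $i$-th coordinate of the sum counts the vertices of $Q$ in $A_i$. These counts are less than $m$ and are not all zero, so this is excluded too.

Hence $t\ge1$, the index $j$ is even, and $a_i=m-t$ for every $i$. Define the \emph{weight} of an arc to be the sum of the first $k$ coordinates of its label. Each of the first $k$ coordinates of the sum of $Q$ is a positive multiple of $m$. So the total weight of $Q$ is at least $km$.

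We now bound this weight from above. The arcs starting in $C_j$ contribute $kt$, and the arcs inside $A$ contribute at most $k(t-1)$. The only other arcs of nonzero weight lie inside $V_{j-1}$. At least $k(m-t)-t$ arcs of $Q$ go from $A$ to $V_{j-1}$. By \eqref{size}, the number of arcs of $Q$ inside $V_{j-1}$ is therefore at most
$$|V_{j-1}|-k(m-t)+t=k(t-1)+t+g(j-2)/2 .$$
Such an arc has weight at most $2^i$ if it starts in $C_i$, and at most $1$ if it starts in none of these sets. Thus the arcs inside $V_{j-1}$ contribute at most
$$k(t-1)+t+\frac{g(j-2)}2+g\sum_{\substack{2\le i\le j-2\\ i\text{ even}}}(2^i-1)=k(t-1)+t+\frac{g(2k-4)}3 .$$
Since $t\le g\le(m+2)/4$, the total weight of $Q$ is at most
$$3kt-2k+t+\frac{g(2k-4)}{3}\le k\left(\frac{11g}3-2\right)-\frac g3<km .$$
This contradiction shows that the labelling on $V_j$ is zero-sum free.

Finally, given $d$, take $j=\lfloor\log_2d\rfloor$ and add the remaining $d-2^j$ coordinates one at a time. With each new coordinate, add $m-1$ new vertices. Label all arcs starting at them by the new basis vector, and all arcs from older vertices to them by $0$. A cycle through a new vertex has a nonzero last coordinate, so the labelling stays zero-sum free. We end with $(m-1)d+g\lfloor\log_4d\rfloor$ vertices, which proves Theorem \ref{high}. \qed

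\end{document}
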